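\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}

\begin{document}

\title{Transverse force and drag on a moving vortex in an anisotropic superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the full force on a slowly moving quantized vortex in a uniform
neutral superfluid, with no assumption of cylindrical symmetry for the core or
for the fluid. The derivation is made in linearized two-fluid hydrodynamics,
for an arbitrary viscosity tensor and an arbitrary passive core. If the
principal superfluid densities $\rho_1,\rho_2$ differ, the low-frequency force
is still independent of the core, but it is no longer a pure Magnus force. It
contains a drag bounded above and below by multiples of $K|\rho_1-\rho_2|$,
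where $K$ is the circulation, whatever the size of the viscosity. For weak
anisotropy or large viscosity both components are found in closed form. The
force of Thouless, Ao and Niu is the special case $\rho_1=\rho_2$.
\end{abstract}

\maketitle

A vortex of circulation $K$, carried with velocity $v$ through an isotropic
superfluid, is subject to the Magnus force $F_M=\rho_sKJv$, where $J$ is the
rotation by a right angle in the plane of flow \cite{HV}. Thouless, Ao and Niu
(TAN) showed, assuming cylindrical symmetry, that the coefficient of $Jv$ is
the circulation of the momentum density on a distant loop, which is $\rho_sK$
if the normal fluid does not circulate \cite{TAN}. The forces that excitations
exert near the core \cite{iord,kopnin} were reconciled with this result, within
two-fluid hydrodynamics, by Thouless {\it et al.} \cite{TGVFR} and by Sonin
\cite{sonin}. As Hall and Vinen had seen \cite{HV}, the core pulls the normal
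fluid along with it. For slow motion the drag and the extra transverse force
therefore disappear, as inverse powers of a logarithm. All this work concerns
isotropic fluids. However, neither Galilean invariance nor a scalar order
parameter makes a fluid isotropic. In a polarized dipolar gas at nonzero
temperature the superfluid density is a tensor, whose principal values differ
by a finite fraction of the normal density \cite{past}. We shall see that the
loop integral of TAN then has no definite value.

Here we find the force without any rotational symmetry. Let
$\rho_1\ge\rho_2$ be the principal superfluid densities, let $\eta$ be the scale
of the viscosity, and put
\[
 \Delta=\rho_1-\rho_2,\qquad \bar\rho=\sqrt{\rho_1\rho_2},\qquad
 q=\frac{\sqrt{\rho_1}-\sqrt{\rho_2}}{\sqrt{\rho_1}+\sqrt{\rho_2}},\qquad
 \epsilon=\frac{K\Delta}{\eta}.
\]
Our first result is that, for $\Delta>0$ and every value of $\epsilon$, the
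force has a low-frequency limit which is the same for all cores, and has the
form
\begin{equation}
 F=K\rho_MJv-Dv,\qquad cK\Delta\le D\le CK\Delta,\qquad
 |\rho_M-\bar\rho|\le C\Delta .
 \label{main}
\end{equation}
Here $D$ is a symmetric matrix, and the positive constants $c,C$ do not depend
on the magnitude of the viscosity. The second result is that $D$ and $K\rho_M$
are given, with an error $O(\epsilon K\Delta)$, by a quadratic matrix equation.
For isotropic viscosity its solution is
\begin{equation}
 \rho_M=\frac{4\rho_1\rho_2}{(\sqrt{\rho_1}+\sqrt{\rho_2})^2},\qquad
 D=K\bar\rho\,q\sqrt{2-q^2}
 \begin{pmatrix}(\rho_2/\rho_1)^{1/4}&0\\0&(\rho_1/\rho_2)^{1/4}\end{pmatrix}.
 \label{closed}
\end{equation}
For weak anisotropy the drag is thus $K|\rho_1-\rho_2|/2\sqrt2$. The argument
begins with momentum conservation, which reduces the problem to Stokes flow in
a fictitious magnetic field falling off as $r^{-2}$. Energy estimates then bound
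the force and show that the core is forgotten. Next we derive an equation for
the change of the force with frequency, with a bound on its error. The fixed
point of this equation gives eq.~(\ref{closed}).

We take the fluid to be two dimensional, unbounded and Galilean invariant, with
its axes of anisotropy fixed by an external field. For a straight vortex line
normal to a mirror plane, forces are per unit length. Let $K>0$, let $\rho$ be
the total density, and let $\hat\rho_s={\rm diag}(\rho_1,\rho_2)$ with
$\rho>\rho_1\ge\rho_2>0$. The pinning center is displaced by $X\propto e^{zt}$
with $z>0$. To first order in $v=zX$ the force on it is $F=-\gamma(z)v$, and
the adiabatic limit is $z\to0$. Outside a core of radius $a$ the superfluid and
normal velocities $u_s$ and $u$ obey the two-fluid equations \cite{khal}, with
constant tensor coefficients:
\begin{gather}
 j=\rho u_s+p,\qquad p=(\rho-\hat\rho_s)(u-u_s),\qquad
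 \nabla\cdot j=\nabla\cdot u=0,\qquad \curl u_s=K\delta({\bf r}-X),
 \label{kin}\\
 \partial_tj_i+\partial_k\left(u_{si}j_k+p_iu_k+P\delta_{ik}
 -\eta_{ikjl}\partial_lu_j\right)=0 .
 \label{mom}
\end{gather}
The two divergence conditions express conservation of mass and entropy. We
have left out compressibility, heat conduction, and the variation of the
coefficients near the vortex. At the viscous penetration depth, which grows as
$z^{-1/2}$, their relative size tends to zero. We also leave out thermal
fluctuations of the hydrodynamic fields. These equations, with the description
of the core given below, are our assumptions. The results are deduced from
them, and not from a many-body Hamiltonian.

For a wave vector $k$ let $\tau=Jk/|k|=(\cos\varphi,\sin\varphi)$ and
$T=\tau\tau^\top$, and define
\begin{equation}
 \rho_\tau=(\tau\cdot\hat\rho_s^{-1}\tau)^{-1}=\bar\rho+\Delta f,\qquad
 f=\frac{1-q^2}{2}\sum_{n\ge1}q^{n-1}\cos2n\varphi .
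 \label{rhotau}
\end{equation}
By eq.~(\ref{kin}) the field $j-\rho u=\hat\rho_s(u_s-u)$ is divergence free.
Its Fourier transform is therefore along $\tau$, with
$\tau\cdot(\hat\jmath-\rho\hat u)=\rho_\tau\,\tau\cdot(\hat u_s-\hat u)$. Hence
\begin{equation}
 j=j_0({\bf r}-X)+Mu,\qquad
 j_0=\frac{K\bar\rho}{4\pi}J\nabla\ln(\rho_2x^2+\rho_1y^2),
 \label{j}
\end{equation}
where $M$ is multiplication by $\rho-\rho_\tau$ in Fourier space. We continue
$u$ and this relation through the core, which neglects a dipole force of order
$\rho a^2zv$. In polar coordinates the current $j_0$ of the static vortex has
\begin{equation}
 \curl j_0=K\bar\rho\,\delta({\bf r})+\beta,\qquad
 \beta=K\Delta\,\frac{1-q^2}{2\pi r^2}\sum_{n\ge1}nq^{n-1}\cos2n\theta .
 \label{beta}
\end{equation}
Integrals containing $\beta$ are principal values, with the angular integral
done first, and the Fourier transform of $\beta$ is $K\Delta f$. Round an
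ellipse with semi-axes $l_1,l_2$ along $x,y$ one finds
\begin{equation}
 \oint j_0\cdot d{\bf r}=K\bar\rho\,
 \frac{l_1\sqrt{\rho_1}+l_2\sqrt{\rho_2}}{l_1\sqrt{\rho_2}+l_2\sqrt{\rho_1}} .
 \label{loop}
\end{equation}
This takes every value between $K\rho_2$ and $K\rho_1$, however large the loop.
The force must therefore be found from the dynamics.

Let $w$ be a divergence-free field of compact support which equals a constant
vector $v'$ in the core, and write $W=w-v'$, $U=u-v$. Since the pinning center
is the only source of momentum, eq.~(\ref{mom}) gives
\[
 \frac{d}{dt}\int w\cdot j=\int\partial_kW_i\,(u_{si}j_k+p_iu_k)
 -\cV(w,u)-v'\cdot F,
\]
where
\[
 \cV(w,u)=\int\eta_{ikjl}\,\partial_kw_i\,\partial_lu_j
 =\int\frac{d^2k}{(2\pi)^2}\,\eta_\tau k^2\,\hat w^*\cdot\hat u .
\]
This defines the viscosity $\eta_\tau$ of a shear wave polarized along $\tau$,
and we put $\eta=\min\eta_\tau>0$. By eqs.~(\ref{j}) and (\ref{beta}), and the
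identity $(v\cdot\nabla)j_0=(\curl j_0)Jv+\nabla(v\cdot j_0)$, the left side is
$z(w,Mu)-K\bar\rho\,v'\cdot Jv-\int\beta\,W\cdot Jv$, where
$(\cdot,\cdot)$ is the $L^2$ product. Outside the core eq.~(\ref{kin}) gives
\begin{equation}
 \partial_k(u_{si}j_k+p_iu_k)=(\curl p)(Ju)_i
 +\partial_i\left[\tfrac12\rho u_s^2+p\cdot u
 -\tfrac12p\cdot(\rho-\hat\rho_s)^{-1}p\right],
 \label{conv}
\end{equation}
and $\curl p=\beta$ to lowest order. The convective term is thus
$-\int\beta\,W\cdot Ju$. There is no contribution from infinity, since the
terms integrated by parts fall off as $r^{-2}$. With
$\gamma=Z-K\bar\rho J$ the momentum balance becomes
\[
 v'\cdot Zv=z(w,Mu)+\cV(w,u)+\int_{r>a}\beta\,W\cdot JU .
\]

Inside the core we allow an additional force which depends linearly, and in
any passive way, on the relative velocity $U$. It is represented by a bilinear
form $\cC$ on fields in $r<a$, subject only to
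\[
 \cC(U,U)\ge0,\qquad |\cC(W,U)|\le\Lambda\eta\,[W][U],\qquad
 [U]=\|\nabla U\|_{r<a}+a^{-1}\|U\|_{r<a},
\]
for some finite $\Lambda$. Norms are $L^2$ norms unless marked otherwise. An
example is $\int_{r<a}W\cdot(\Gamma+\Gamma'J)U$ with $\Gamma\ge0$, which
contains scattering drag and the Iordanskii and Kopnin--Kravtsov forces at any
strength. The form may also be nonlocal, and need have no symmetry. The complete
problem is to find $Zv$, and $u$ in the space $H$ of divergence-free $H^1$
fields, such that
\begin{equation}
 v'\cdot Zv=\cA_z(w,v';u,v)\equiv
 z(w,Mu)+\cV(w,u)+\int_{r>a}\beta\,W\cdot JU+\cC(W,U)
 \label{weak}
\end{equation}
for all $w\in H$ and all vectors $v'$. The case $v'=0$ determines $u$ uniquely,
by the Lax--Milgram theorem, because the $\beta$ term is bounded and
antisymmetric. The case $w=0$ then determines $Z$. When $w=v'$ in the core,
$\cC$ drops out and we recover the momentum balance. Equation~(\ref{weak})
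describes Stokes flow in a magnetic field $\beta$. It is known for electron
fluids that an inhomogeneous field causes viscous dissipation \cite{LXA}, and
that the effect of a localized field is screened logarithmically \cite{KS}. The
new feature here is that $\beta$ scales like the viscous term, and so matters
equally at all distances.

Put $\rho_n=\rho-\rho_2$. We now measure lengths in units of
$(\eta/z\rho_n)^{1/2}$, and $Z$ and the viscosities in units of $\eta$. Then
$zM$ becomes $m=(\rho-\rho_\tau)/\rho_n$, $K\Delta$ becomes $\epsilon$, and the
limit $z\to0$ becomes $a\to0$. We take $a\le1$ and $|v|=|v'|=1$. Constants
$c,C$ depend only on upper bounds for the ratios $\rho_1/\rho_2$,
$\rho_n/(\rho-\rho_1)$ and $|\eta_{ikjl}|/\eta$. Constants $C_\epsilon$ may also
depend on $\epsilon$. None of them depends on the core. Choosing $w=u$ and
$v'=v$ in eq.~(\ref{weak}) gives
\begin{equation}
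 v\cdot Zv\ge cE,\qquad E=\|u\|^2+\|\nabla u\|^2 .
 \label{energy}
\end{equation}
Next let $L=\sqrt{1+\epsilon}$ and $w=w_0({\bf r}/L)$, where $w_0$ is smooth,
equals $v'$ for $r<1$, and vanishes for $r>2$. Then $W=0$ for $r<L$, and the
angular mean of $\beta W$ vanishes for $r>2L$, so that
\[
 |v'\cdot Zv|\le C\left(L\|u\|+\|\nabla u\|+\epsilon L^{-1}\|u\|+\epsilon\right)
 \le C(L\sqrt E+\epsilon).
\]
With eq.~(\ref{energy}) this yields
\begin{equation}
 |Z|+E\le C(1+\epsilon).
 \label{upper}
\end{equation}
For $\epsilon=0$ we can instead cut off the stream function of the uniform flow
$v'$ with a smooth function of $\ln r/\ln a$, between $r=a$ and $r=1$. For small
$a$ this gives $\|w\|_{H^1}^2\le C/\ln(1/a)$, and hence $|Z|\le C/\ln(1/a)$.
In an isotropic superfluid, therefore, $\gamma\to-K\rho_sJ$, as in
Refs.~\cite{TAN,TGVFR}. From now on $\epsilon>0$.

The anisotropy prevents the normal fluid from flowing uniformly past the
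vortex. To see this, note from eq.~(\ref{beta}) that the third angular harmonics
of $\partial_x\beta$ and $\partial_y\beta$ are
\[
 -\frac{\epsilon(1-q^2)(1-q)}{\pi r^3}\cos3\theta\qquad\text{and}\qquad
 -\frac{\epsilon(1-q^2)(1+q)}{\pi r^3}\sin3\theta .
\]
Let $\chi\ge0$ be a fixed smooth bump on the interval $(1,2)$, let $R\ge a$, and
let $w=J\nabla\psi$ with $\psi=R\chi(r/R)\cos3\theta$ or
$\psi=R\chi(r/R)\sin3\theta$. For a constant vector $e$ we have
$\int\beta\,w\cdot Je=-\int\psi\,e\cdot\nabla\beta$. The two choices of $\psi$
thus give $\epsilon e_x$ and $\epsilon e_y$, with coefficients that are
independent of $R$ and bounded away from zero. Using them in eq.~(\ref{weak})
with $v'=0$, we find for every $e$
\begin{equation}
 \epsilon|e|\le C\left(R\|u\|+\|\nabla u\|_R+\epsilon R^{-1}\|U-e\|_R\right),
 \label{key}
\end{equation}
where $\|\cdot\|_R$ is the norm on the annulus $R<r<2R$. The choice $e=-v$,
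$R=L$ gives $\epsilon\le CL\sqrt E$. There is therefore a drag at all low
frequencies,
\begin{equation}
 v\cdot Zv\ge\frac{c\,\epsilon^2}{1+\epsilon}.
 \label{lower}
\end{equation}

The same inequality shows that the core is forgotten. Take two arbitrary cores
with radii at most $a$, and let $u,Z$ and $\tilde u,\tilde Z$ be the solutions
for the same $v$. By eq.~(\ref{upper}), $d=u-\tilde u$ has
$\|d\|_{H^1}\le C_\epsilon$. Whenever $w=v'$ for $r<a$, it obeys
\begin{equation}
 (w,md)+\cV(w,d)+\int\beta\,W\cdot Jd=v'\cdot(Z-\tilde Z)v .
 \label{diff}
\end{equation}
Thus eq.~(\ref{key}) holds with $d$ in place of both $u$ and $U$. Let
$a\le R\le1$ and take for $e$ the mean of $d$ on the annulus. The Poincar\'e
inequality then gives
\begin{equation}
 Q\equiv\|\nabla d\|_R+R^{-1}\|d\|_R\le C_\epsilon(\|\nabla d\|_R+R).
 \label{hardy}
\end{equation}
Write $d=J\nabla\psi$, where $\psi$ has zero mean on the annulus. Put
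$w=J\nabla[\zeta(r/R)\psi]$, where $\zeta$ rises smoothly from 0 at argument 1
to 1 at argument 2. Then $w=0$ for $r<R$ and $w=d$ for $r>2R$, while the
Poincar\'e inequality for $\psi$ gives $\|\nabla w\|_R+R^{-1}\|w\|_R\le CQ$.
Equation~(\ref{diff}) with $v'=0$ reads
\[
 (w,mw)+\cV(w,w)=-(w,m(d-w))-\cV(w,d-w)-\int\beta\,w\cdot J(d-w).
\]
The last two terms come only from the annulus, and are at most $C_\epsilon Q^2$.
In the first we use
$\|d-w\|\le C\|d\|_{r<2R}\le CR^{1/2}\|d\|_{L^4}\le C_\epsilon R^{1/2}$.
Hence $\|w\|_{H^1}^2\le C_\epsilon(Q^2+R)$. For
$N(R)=\int_{r>R}(|\nabla d|^2+|d|^2)$ this and eq.~(\ref{hardy}) imply
\[
 N(2R)\le C_\epsilon\,[N(R)-N(2R)+R].
\]
Following Widman's hole-filling device \cite{widman}, we rewrite this as
$N(2R)\le\vartheta[N(R)+R]$ with $\vartheta=C_\epsilon/(1+C_\epsilon)<1$.
Iteration from $R=a$ to $R\approx\sqrt a$ gives
$N(\sqrt a)\le C_\epsilon a^{2\sigma}$ for some $\sigma\in(0,1/4]$ that depends
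on $\epsilon$. Also $\|d\|^2_{r<\sqrt a}\le C_\epsilon\sqrt a$, by the $L^4$
bound. Putting $w=w_0$ in eq.~(\ref{diff}), we conclude that
\begin{equation}
 |Z-\tilde Z|\le C_\epsilon a^\sigma .
 \label{cauchy}
\end{equation}
By the Cauchy criterion $Z$ has a limit $Z_*$ as $z\to0$, and this limit is the
same for every core.

To evaluate the limit we fix a core that does not depend on $z$, take
$\epsilon\le1$, and follow $Z$ as a function of $\ell=\ln(1/a)$. Let $u^\dagger$
solve the adjoint problem with velocity $v'$, in which $\beta$ changes sign and
$\cC$ is transposed. Its force matrix is $Z^\top$. Return for a moment to the
original units, and evaluate $\cA_z$ and $\cA_{z'}$ on the pair
$(u^\dagger_{z'},v';u_z,v)$. The difference is
$v'\cdot[Z(z)-Z(z')]v=(z-z')(u^\dagger_{z'},Mu_z)$. Since
$d\ell=-dz/2z$, we have in reduced units the exact relation
\begin{equation}
 v'\cdot\frac{dZ}{d\ell}\,v=-2(u^\dagger,mu).
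 \label{deriv}
\end{equation}
Now put $v'=w(0)$ in eq.~(\ref{weak}), and recall that $\beta$ has the Fourier
transform $\epsilon f$. This gives $u=u_0+u_1$, where
\begin{equation}
 \hat u_0=\frac{TGv}{m+\eta_\tau k^2},\qquad G=Z+\epsilon fJ,
 \label{u0}
\end{equation}
and, with $W=w-w(0)$,
\begin{equation}
 (w,mu_1)+\cV(w,u_1)=-\int_{r>a}\beta\,W\cdot Ju
 -\int_{r<a}\beta\,W\cdot Jv-\cC(W,U).
 \label{u1}
\end{equation}
The left side has the symbol $m+\eta_\tau k^2$. Consequently
$\|u_1\|_{H^{2-s}}$ is at most $C$ times the supremum of the right side over
$\|w\|_{H^s}\le1$. We use this twice, with the abbreviations
$g=|Z|+\epsilon$ and $\alpha=(1+\Lambda)a^{1/4}$.

For $s=3/2$ the Sobolev inequalities give $|W|\le C\min(1,r^{1/2})$ and
$\|\nabla w\|_{L^4}\le C$, so $[W]\le Ca^{1/2}$. By eq.~(\ref{upper}) we have
$\|u\|_{L^8}\le C\|u\|_{H^1}\le C$, so $[U]\le Ca^{-1/4}$. The last two terms of
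eq.~(\ref{u1}) are therefore at most $C\alpha$. The first is at most
$C\epsilon$, because $r^{-2}\min(1,r^{1/2})$ lies in $L^{8/7}$. Since
$\|u_0\|_{H^{1/2}}\le Cg$, we obtain
$\|u\|_{L^4}\le C\|u\|_{H^{1/2}}\le C(g+\alpha)$. For $s=2$ we have
$|W|\le C\min(1,r^{3/4})$, and $r^{-2}\min(1,r^{3/4})$ lies in $L^{4/3}$. Thus
\[
 \|u_1\|\le C(\epsilon\|u\|_{L^4}+\alpha)\le C(\epsilon g+\alpha).
\]
The same bounds hold for $u^\dagger$, with $G^\top$ in place of $G$. As
$\|u_0\|\le Cg$ and $\|u\|\le C\min(1,g+\alpha)$, replacing $u,u^\dagger$ by
$u_0,u_0^\dagger$ in eq.~(\ref{deriv}) makes an error $O(\epsilon g^2+\alpha)$.
The radial integral that remains is
$\int_0^\infty mk\,dk/(m+\eta_\tau k^2)^2=1/2\eta_\tau$, from which $m$ has
disappeared. The result is
\begin{equation}
 \frac{dZ}{d\ell}=-\frac1{2\pi}\langle GTG\rangle+O(\epsilon g^2+\alpha),
 \qquad
 \langle\,\cdot\,\rangle=\int_0^{2\pi}\frac{d\varphi}{2\pi\eta_\tau}\,(\,\cdot\,).
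 \label{flow}
\end{equation}
For a fully isotropic fluid this is $dZ/d\ell=-Z^2/4\pi$, the differential form
of the viscous correction of Hall and Vinen \cite{HV,sonin}.

Integrate eq.~(\ref{flow}) over a unit interval of $\ell$ and let
$\ell\to\infty$. Since $Z\to Z_*$ and $\alpha\to0$, we get
$\langle GTG\rangle=O(\epsilon g^2)$ at $Z=Z_*$. Call a matrix passive if its
symmetric part is nonnegative, as is that of $Z_*$. A passive $2\times2$ matrix
whose square vanishes has zero trace, so it is a multiple of $J$, and so it is
zero. Apply this to $\langle T\rangle^{1/2}Z\langle T\rangle^{1/2}$. By
compactness of the unit sphere, $|Z|^2\le C|Z\langle T\rangle Z|$ for all
passive $Z$. Since $g\le C$, it follows that $|Z_*|^2\le C\epsilon g$, whence
$|Z_*|\le C\epsilon$. The matrix $Y=Z_*/\epsilon$ is therefore bounded and
passive, and it satisfies
\begin{equation}
 \left\langle(Y+fJ)\,T\,(Y+fJ)\right\rangle=0
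 \label{ric}
\end{equation}
up to an error $O(\epsilon)$. Any limit point of $Y$ as $\epsilon\to0$ is a
passive root of eq.~(\ref{ric}). This remains true at $q=0$, where the reduced
problem still makes sense, with $f=\frac12\cos2\varphi$.

There is only one such root, as we show by the Lyapunov argument customary for
Riccati equations \cite{LR}. For a passive root $Y$ write $G=Y+fJ$,
$S=(Y+Y^\top)/2$, $A=\langle TG\rangle$ and $B=\langle GT\rangle$. Because
$G+G^\top=2S$, eq.~(\ref{ric}) gives
\[
 2SA=\langle G^\top TG\rangle,\qquad 2BS=\langle GTG^\top\rangle .
\]
The right sides are positive definite. Indeed, suppose that $\tau\cdot Gv=0$ for
all $\tau$. Taking $\tau\parallel v$ shows that $Yv$ is a multiple of $Jv$, and
then $f$ would have to be constant, which it is not. The same holds for
$G^\top$. Hence $S$ is invertible, and so positive definite, and $A$ and $B$
have positive eigenvalues. Two passive roots satisfy
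$B_1(Y_1-Y_2)+(Y_1-Y_2)A_2=0$, and since $B_1$ and $-A_2$ have no common
eigenvalue, $Y_1=Y_2$. For the same reason the derivative
$\delta Y\mapsto B\,\delta Y+\delta Y A$ of the left side of eq.~(\ref{ric}) is
invertible at the root $Y_0$. The inverse function theorem now gives
\begin{equation}
 Z_*=\epsilon Y_0+O(\epsilon^2).
 \label{asym}
\end{equation}
This estimate and the positivity of $S$ are uniform, because $q$ and the
reduced viscosity tensor range over a compact set which includes $q=0$. The
bounds (\ref{main}) follow from eq.~(\ref{asym}) when $\epsilon$ is below a fixed
small constant, and from eqs.~(\ref{upper}) and (\ref{lower}) when it is above.

It remains to solve eq.~(\ref{ric}). In the original units it is
$\langle GTG\rangle=0$ with
$G=\gamma+K\rho_\tau J=D+K(\rho_\tau-\rho_M)J$. Since
$JTD+DTJ=(\tau\cdot D\tau)J$, its symmetric and antisymmetric parts are
\begin{equation}
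 D\langle T\rangle D=K^2J\left\langle(\rho_\tau-\rho_M)^2T\right\rangle J^\top,
 \qquad
 \rho_M=\frac{\langle\rho_\tau\,\tau\cdot D\tau\rangle}
 {\langle\tau\cdot D\tau\rangle}.
 \label{parts}
\end{equation}
In particular $\rho_M$ lies between $\rho_2$ and $\rho_1$. Suppose that the
principal axes are also mirror axes of the viscosity. Let
$\mu_i=\langle\tau_i^2\rangle$, and let $h_i$ and $s_i$ be the mean and standard
deviation of $\rho_\tau$ with the weight $\tau_i^2/\eta_\tau$. For diagonal $D$,
eq.~(\ref{parts}) consists of $\mu_1D_1^2=K^2\mu_2[(h_2-\rho_M)^2+s_2^2]$, the
same relation with 1 and 2 exchanged, and $\sum_i\mu_iD_i(h_i-\rho_M)=0$. These
are solved by
\begin{equation}
 \rho_M=\frac{h_1s_2+h_2s_1}{s_1+s_2},\qquad
 D_1=Ks_2\sqrt{\frac{\mu_2}{\mu_1}}
 \left[1+\left(\frac{h_1-h_2}{s_1+s_2}\right)^2\right]^{1/2},
 \label{general}
\end{equation}
with $D_2$ obtained by exchanging the indices. By uniqueness this is the root we
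need. For constant $\eta_\tau$, the series (\ref{rhotau}) gives $\mu_1=\mu_2$,
$h_{1,2}=\bar\rho(1\pm q)$ and $s_{1,2}^2=\bar\rho^2q^2(1\pm q)/(1\mp q)$, and
eq.~(\ref{general}) becomes eq.~(\ref{closed}). If instead
$\eta_\tau\propto1+\kappa\cos2\varphi$, then to first order in $\kappa$ and in
$\Delta$ we have $h_{1,2}=\bar\rho+\frac14\Delta(\pm1-\kappa/2)$ and
$s_{1,2}=\frac14\Delta(1\pm\kappa/4)$, so that
$\rho_M=\bar\rho-\frac3{16}\kappa\Delta$. Thus even the transverse force depends
on the angular form of the viscosity. No choice of the loop in
eq.~(\ref{loop}) that depends only on $\hat\rho_s$ can reproduce it.

Equation~(\ref{flow}) also shows why the magnitude of the viscosity drops out,
and how slowly the limit is reached. As an illustration take $q\to0$, constant
$\eta_\tau$, and $Z$ a multiple $D$ of the unit matrix. Without its error term
the equation is then, in the original units,
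\[
 \frac{dD}{d\ell}=\frac{D_*^2-D^2}{4\pi\eta},\qquad
 D_*=\frac{K\Delta}{2\sqrt2}.
\]
Its solutions are $D_*$ times the $\tanh$ or $\coth$ of
$D_*(\ell-\ell_0)/4\pi\eta$. Each unit of $\ell$ adds a drag proportional to
$1/\eta$, and the number of units that contribute before viscous screening sets
in is proportional to $\eta$. The limit requires
$\ell\gtrsim8\sqrt2\pi/\epsilon$. For small $\epsilon$ an experiment would
therefore see the crossover, in which a weakly coupled core acquires the extra
drag $K^2\Delta^2\ell/32\pi\eta$, and not the fixed point. We have no closed form
for the limit when $\epsilon$ is large, and we have not treated cutoffs set by
walls or by a finite velocity.

Within the two-fluid description, then, the low-frequency force on a vortex is
always fixed by the fluid far from the core, with or without cylindrical
symmetry. It is free of drag if and only if the superfluid density is isotropic
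in the plane of flow. In that case, whatever the viscosity tensor and the core
may be, it is the Magnus force $F_M=\rho_sKJv$ of Ref.~\cite{TAN}.

\begin{thebibliography}{99}
\bibitem{HV}
 H.E. Hall and W.F. Vinen, Proc. Roy. Soc. (London) {\bf A238}, 215 (1956).
\bibitem{TAN}
 D.J. Thouless, P. Ao, and Q. Niu, Czech. J. Phys. {\bf 46}, Suppl. S1, 27
 (1996); Phys. Rev. Lett. {\bf 76}, 3758 (1996).
\bibitem{iord}
 S.V. Iordanskii, Sov. Phys. JETP {\bf 22}, 160 (1966);
 E.B. Sonin, Phys. Rev. B {\bf 55}, 485 (1997).
\bibitem{kopnin}
 N.B. Kopnin and V.E. Kravtsov, JETP Lett. {\bf 23}, 578 (1976).
\bibitem{TGVFR}
 D.J. Thouless, M.R. Geller, W.F. Vinen, J.-Y. Fortin, and S.W. Rhee,
 Phys. Rev. B {\bf 63}, 224504 (2001).
\bibitem{sonin}
 E.B. Sonin, {\it Magnus force and Aharonov-Bohm effect in superfluids},
 arXiv:cond-mat/0104221; {\it Joe Vinen and transverse force on vortex},
 arXiv:2308.06514.
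\bibitem{past}
 V. Pastukhov, {\it Infrared behavior of dipolar Bose systems at low
 temperatures}, arXiv:1606.03047.
\bibitem{khal}
 I.M. Khalatnikov, {\it An Introduction to the Theory of Superfluidity},
 Benjamin, New York, 1965.
\bibitem{LXA}
 A. Levchenko, H.-Y. Xie, and A.V. Andreev, {\it Viscous magnetoresistance of
 correlated electron liquids}, arXiv:1612.09275.
\bibitem{KS}
 A.C. Keser and O.P. Sushkov, {\it Magnetic response of a two-dimensional
 viscous electron fluid}, arXiv:2310.10032.
\bibitem{widman}
 K.-O. Widman, Manuscripta Math. {\bf 5}, 299 (1971).
\bibitem{LR}
 P. Lancaster and L. Rodman, {\it Algebraic Riccati Equations},
 Oxford University Press, Oxford, 1995.
\end{thebibliography}

\end{document}
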